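\documentclass{svproc}
\usepackage{url,bm,amsmath,amssymb,algorithm,algorithmic}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\mainmatter
\title{Optimal neuronal ensemble inference by a birth--death Monte Carlo method without bad local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal neuronal ensemble inference}
\institute{}
\maketitle

\begin{abstract}
Monte Carlo methods can infer neuronal ensembles from activity data without being told their number. The existing methods have no recovery guarantee, and they may stop with several ensembles merged. In this work we give a birth--death algorithm whose objective provably has no bad local maximum once the ensembles can be classified with a small margin. It runs in polynomial time from any initial state, including the empty one. For $N$ neurons in ensembles of expected size at least $N^{\theta}$, with any fixed $\theta>0$, it recovers all memberships with asymptotically the same probability as an oracle that knows the ensemble activities and all parameters. For identical ensembles it attains the sharp threshold for the recording length with up to $N/\log^4N$ ensembles. The main theorems apply to general Bernoulli mixtures.
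\end{abstract}

\section{Introduction}

Large-scale recordings give the activity of many neurons at once, and a first step in their analysis is to find the ensembles of neurons that fire together. Diana, Sainsbury and Meyer \cite{DSM} gave a generative model for this task and a Markov chain Monte Carlo (MCMC) method that also infers the number of ensembles. Kimura and Takeda \cite{KT} observed that it fails when started from few ensembles. They let several neurons enter a new ensemble together and annealed the rate of such moves. This helps, but their reported run ends with five of ten ensembles. Later work obtained correct recovery in simulations \cite{KOT} and generalized the model \cite{KT2}, again without a guarantee.

Given the ensemble activities, the data form a mixture of Bernoulli product distributions, so general clustering theory is also relevant. Sufficient conditions for clustering such mixtures are given in \cite{BWW,NMR}, and Lyu and Gu \cite{LG} attain the optimal error exponent by a spectral method with likelihood refinement. The informative recording length is $M\asymp\log N$. There, the sharp guarantees for efficient algorithms that we know allow at most $O(\log N)$ clusters, even for Gaussian data \cite{LG,CY}. Methods for many Gaussian clusters \cite{LL,DK} lose at least a constant factor in the separation and need polynomially many samples per cluster.

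In this work we remove both the dependence on the initial state and the restriction to few ensembles. First, we construct a penalized likelihood all of whose local maxima give the true ensembles (Theorem \ref{th:land}). Second, we show that a Monte Carlo search on it matches the oracle in polynomial time, with only $\log^4N$ neurons per ensemble (Theorem \ref{th:alg}). Third, we show that no method has an asymptotically higher probability of exact recovery in the generative model, and we give the threshold explicitly (Theorems \ref{th:opt} and \ref{th:thr}). All results are asymptotic theorems, and we report no experiments.

\section{Theory}

\subsection{Inference model}

We use the notation of \cite{DSM,KT}. There are $N$ neurons, $M$ time frames and $A$ ensembles. The labels $t_i$ are independent, with $\Pr(t_i=\mu)=n_\mu$. Given the labels, the activities $s_{ik}\in\{0,1\}$ are independent with means $m_{t_ik}$. We call $m_\mu=(m_{\mu k})_{k\le M}$ the \emph{profile} of ensemble $\mu$. In the \emph{generative model} of \cite{DSM,KT},
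\begin{equation}\label{gen}
m_{\mu k}=\lambda_\mu(\omega_{k\mu}),\qquad \omega_{k\mu}\sim{\rm Bernoulli}(p_\mu)\ \text{independently}.
\end{equation}
Theorems \ref{th:land} and \ref{th:alg} allow arbitrary fixed profiles. Ensemble activity may therefore be graded, or correlated across time and across ensembles.

Let $W_m$ be the product distribution on $\{0,1\}^M$ with mean vector $m$. Put $f_\mu=n_\mu W_{m_\mu}$ and $f=\sum_\mu f_\mu$. An oracle that knows all $f_\mu$ mislabels a neuron with probability
\begin{equation}
\Err=\sum_{y\in\{0,1\}^M}\Big(f(y)-\max_\mu f_\mu(y)\Big).
\end{equation}
It labels all neurons correctly with probability $(1-\Err)^N$. By \emph{exact recovery} we mean finding the partition of the neurons defined by $\bm t$.

Write $L=\log N$ and fix a constant $\kappa\in(0,1/4]$. Our working condition is
\begin{equation}\label{H}
m_{\mu k}\in[\kappa,1-\kappa],\quad n_\mu\ge n_*\ge \frac{L^4}{N},\quad M\ge\kappa L,\quad \Err\le n_*e^{-\kappa M}.
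\end{equation}
The algorithm receives only $\bm s$, $\kappa$ and the lower bound $n_*$. Ensemble sizes may differ by polynomial factors. The last inequality asks slightly more than that the oracle make less than one error per $1/n_*$ neurons, and $\kappa$ may be arbitrarily small. Throughout, $N$ is large, and ``w.h.p.'' means with probability $1-o(1)$ as $N\to\infty$, uniformly in all quantities not declared fixed.

\subsection{Improvement of the inference algorithm}

We keep the idea of \cite{KT} that many neurons should enter a new ensemble at once. The differences are as follows.
\begin{itemize}
\item A new ensemble is proposed from the activity of a few seed neurons. Every neuron that it explains better joins it.
\item Each ensemble pays a cost that grows with its weight, and it dies when it no longer earns this cost. No annealing schedule is needed.
\item The weight enters the likelihood with a power slightly above one. This prevents a large ensemble from being represented by many fragments.
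\end{itemize}
Birth--death dynamics for mixtures appear in \cite{St}. Insertion and deletion with an opening cost is the local search for facility location \cite{KPR}, and such costs arise from Dirichlet process mixtures in \cite{KJ}. Approximating a cluster mean by a constant number of samples is due to \cite{IKI}. Our contribution is the objective below and the analysis of its local maxima.

Define the constants
\begin{gather*}
B=3/\kappa,\qquad \beta=\kappa^5/16,\qquad \delta(\rho)=\beta\kappa^2\rho^2/16,\\
\rho_0=\kappa/10,\qquad\rho_1=\delta(\rho_0),\qquad\rho_2=\delta(\rho_1),\qquad r=\lceil16/(\kappa\rho_2)^2\rceil .
\end{gather*}
The search uses only the first $K=\lceil L^4/n_*\rceil\le N$ neurons, which we call the \emph{pool}. To \emph{clip} a number is to project it onto $[\kappa,1-\kappa]$. A \emph{template} is a pair $x=(w,m)$ in which $w\in[1/N,1]$ is a power of $1/2$ and each $m_k$ is a clipped multiple of $1/r$. There are at most $2L$ weights and $2L(r+1)^M$ templates. The score and the cost of $x$ are
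\begin{equation}
\sigma_x(y)=(1+\beta)\log w+\log W_m(y),\qquad c(x)=Kw/L+L .
\end{equation}
We write $\sigma_\mu$ for the score of the true pair $(n_\mu,m_\mu)$. By (\ref{H}), all scores lie in $[-(B-1)M,0]$, and $\beta L\le\kappa^4M/16$.

For a set $X$ of templates let $\sigma_X=\max_{x\in X}\sigma_x$, with $\sigma_\emptyset=-BM$. We maximize
\begin{equation}\label{F}
F(X)=\sum_{i=1}^K\sigma_X(s_i)-M\sum_{x\in X}c(x),
\end{equation}
where $s_i=(s_{ik})_{k\le M}$. Templates and true ensembles are compared in the distance
\begin{equation}\label{dist}
d(x,x')=\frac1M\max_y|\sigma_x(y)-\sigma_{x'}(y)|\le\frac{2}{M}\Big|\log\frac{w}{w'}\Big|+\frac{\|m-m'\|_1}{\kappa M}.
\end{equation}
It is computable in $O(M)$ operations, because scores are affine in $y$. A template is \emph{accurate for} $\mu$ if $d(x,\mu)\le\rho_2/2$ and $w\le2n_\mu$. One exists for every $\mu$: take $w\in[n_\mu,2n_\mu)$ and round $m_\mu$.

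The \emph{basic proposal} draws $w$ uniformly, draws $r$ pool neurons uniformly with replacement, and takes $m$ to be their clipped mean activity. Other rules may be used. We say that a rule has \emph{coverage} $\pi$ if it takes $O(KM)$ operations and, given the pool, produces an accurate template for each fixed $\mu$ with probability at least $\pi$. Put $T=\lceil L^2/\pi\rceil$. The procedure is summarized in Algorithm \ref{alg}.

\begin{algorithm}[t]
\caption{Birth--death inference of ensembles and their number}\label{alg}
\begin{algorithmic}
\STATE start from any set $X$ of at most $K$ templates, possibly empty
\REPEAT
\WHILE{some $x\in X$ has $F(X\setminus\{x\})>F(X)$}
\STATE delete $x$
\ENDWHILE
\STATE draw up to $T$ proposals and insert the first with $F(X\cup\{x\})\ge F(X)+M$
\UNTIL{all $T$ proposals are rejected}
\STATE link templates at distance at most $2\rho_0$; call the connected components groups
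\STATE put each pool neuron in the group of a highest-scoring template
\STATE for each nonempty group, let $\hat n_\mu$ be its share of the pool and $\hat m_\mu$ its clipped mean activity
\STATE give every other neuron a label maximizing $\hat n_\mu W_{\hat m_\mu}(s_i)$
\end{algorithmic}
\end{algorithm}

\section{Analysis}

We use the Chernoff and Hoeffding bounds and McDiarmid's inequality \cite{McD}. The last says that a function of $n$ independent variables, each of which changes it by at most $b$, exceeds its mean by $h$ with probability at most $e^{-2h^2/(nb^2)}$, and likewise from below. We also use
\begin{equation}\label{BC}
\sum_y\sqrt{W_m(y)W_{m'}(y)}\le\prod_k\sqrt{1-(m_k-m'_k)^2}\le e^{-\|m-m'\|_2^2/2}.
\end{equation}

\subsection{Absence of bad local maxima}

Assume (\ref{H}). Let $G_\mu$ be the number of pool neurons in ensemble $\mu$, and let $\bar m_\mu$ be their mean activity. Define the disjoint \emph{cores}
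\[
D_\mu=\{y:\ \sigma_\mu(y)\ge\sigma_\nu(y)+\kappa M/2\ \text{ for all }\nu\ne\mu\}.
\]

\begin{lemma}\label{l:pool}
We have $d(\mu,\nu)\ge\kappa/2$ for $\mu\ne\nu$. W.h.p., $s_i\in D_{t_i}$ for all $i\le K$, and for all $\mu$,
\[
|G_\mu-Kn_\mu|\le Kn_\mu/L,\qquad\|\bar m_\mu-m_\mu\|_1\le ML^{-3/2}.
\]
\end{lemma}

\begin{proof}
We have $0\le\log f_\mu-\sigma_\mu\le\kappa^4M/16$. So $y\notin D_\mu$ implies $f_\mu(y)\le e^{3\kappa M/4}f_\nu(y)$ for some $\nu\ne\mu$. Apply this to an index maximizing $f_\mu(y)$, and note that the other indices have total mass $f(y)-\max_\mu f_\mu(y)$. This gives
\[
\Pr(s_i\notin D_{t_i})\le(1+e^{3\kappa M/4})\Err\le2n_*e^{-\kappa M/4}.
\]
The right side is less than $n_*$, so every core is nonempty and $d(\mu,\nu)\ge\kappa/2$. It is also $o(1/K)$, so w.h.p.\ all pool neurons lie in their cores.

Since $Kn_\mu\ge L^4$, the bound on $G_\mu$ fails with probability at most $2e^{-L^2/3}$. Given labels with $G_\mu\ge L^4/2$, the quantity $\|\bar m_\mu-m_\mu\|_1/M$ has mean at most $L^{-2}$. Each of the $MG_\mu$ activities changes it by at most $1/(MG_\mu)$, so it exceeds $L^{-3/2}$ with probability at most $e^{-ML/4}$. A union bound over $A\le N$ ensembles completes the proof. \qed
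\end{proof}

The next lemma says that a product distribution cannot be spread over several cores, however many there are. It is a concentration argument of the blowing-up type \cite{Mar}.

\begin{lemma}\label{l:conc}
For every $m$ there is $\mu_0$ with $\sum_{\mu\ne\mu_0}W_m(D_\mu)\le2e^{-\kappa^4M/8}$.
\end{lemma}

\begin{proof}
Flipping one coordinate changes $\sigma_\mu-\sigma_\nu$ by at most $2/\kappa$. Hence distinct cores are at Hamming distance at least $\kappa^2M/2$.

Let $H,H'$ be sets at least this far apart, and let $\phi(y)$ be the Hamming distance from $y$ to $H$. Then $\phi=0$ on $H$ and $\phi\ge\kappa^2M/2$ on $H'$. On one of the two sets, $\phi$ differs from its $W_m$-mean by at least $\kappa^2M/4$ in a fixed direction. Thus $\min\{W_m(H),W_m(H')\}\le e^{-\kappa^4M/8}$.

Order the cores by decreasing $W_m$-mass. Let $H$ and $H'$ be the unions of those in odd and in even positions. Then $W_m(H')\le W_m(H)$, so $W_m(H')\le e^{-\kappa^4M/8}$. The cores in positions $3,5,\ldots$ have total mass at most $W_m(H')$. \qed
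\end{proof}

We say that $x$ \emph{$\delta$-attracts} neuron $i$ if $\sigma_x(s_i)\ge\sigma_{t_i}(s_i)-\delta M$.

\begin{lemma}\label{l:sparse}
Fix $\rho\in(0,1]$. W.h.p., every template $x$ with $d(x,\mu)>\rho$ for all $\mu$ $\delta(\rho)$-attracts at most $c(x)/(8B)$ pool neurons.
\end{lemma}

\begin{proof}
Put $\zeta=\kappa^2\rho^2/8$ and $\delta=\delta(\rho)=\beta\zeta/2$. Fix such an $x=(w,m)$. Let $g_\mu$ be the $f_\mu$-mass of the set of $y\in D_\mu$ with $\sigma_x(y)\ge\sigma_\mu(y)-\delta M$. On this set,
\begin{equation}\label{dom}
f_\mu(y)\le e^{\delta M}(w/n_\mu)^\beta\,wW_m(y).
\end{equation}
Since $(w/n_\mu)^\beta\le e^{\kappa^4M/16}$ and $2\delta\le\kappa^4/16$, Lemma \ref{l:conc} gives $\sum_{\mu\ne\mu_0}g_\mu\le2we^{-\delta M}$.

For $\mu=\mu_0$, write $w/n_\mu=e^{vM}$ and distinguish three cases.
\begin{itemize}
\item If $v>\zeta$, then $g_\mu\le n_\mu\le we^{-\zeta M}$.
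\item If $v<-\zeta$, then (\ref{dom}) gives $g_\mu\le we^{(\delta-\beta\zeta)M}=we^{-\delta M}$.
\item If $|v|\le\zeta$, then (\ref{dist}) gives $\|m-m_\mu\|_1\ge\kappa\rho M/2$, so $\|m-m_\mu\|_2^2\ge2\zeta M$. Bound $f_\mu$ by the geometric mean of the two sides of (\ref{dom}) and use (\ref{BC}). This gives $g_\mu\le we^{(\delta-(1-\beta)v)M/2-\zeta M}\le we^{(\delta-\zeta)M/2}$.
\end{itemize}
In each case $g_{\mu_0}\le we^{-\delta M}$. So the number of pool neurons that lie in their cores and are $\delta$-attracted by $x$ is binomial with mean at most $3Kwe^{-\delta M}$.

Let $j=c(x)/(8B)\ge\max\{Kw/L,L\}/(8B)$. By the Chernoff bound, this number reaches $j$ with probability at most
\[
\big(24eBLe^{-\delta M}\big)^{j}\le e^{-\delta ML/(16B)}.
\]
The sum over all $2L(r+1)^M$ templates is $o(1)$. By Lemma \ref{l:pool}, w.h.p.\ all pool neurons lie in their cores. \qed
\end{proof}

Call $X$ \emph{stable} if the following two conditions hold.
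\begin{description}
\item[(D)] $F(X\setminus\{x\})\le F(X)$ for every $x\in X$.
\item[(B)] Every $\mu$ has an accurate template $x_\mu$ with $F(X\cup\{x_\mu\})<F(X)+M$.
\end{description}
Every local maximum of $F$ under single insertions and deletions is stable.

\begin{theorem}\label{th:land}
Under (\ref{H}), w.h.p.\ the following holds for all stable $X$ simultaneously. The grouping in Algorithm \ref{alg} produces exactly $A$ groups, and it partitions the pool into the true ensembles.
\end{theorem}

\begin{proof}
We work on the events of Lemma \ref{l:pool} and of Lemma \ref{l:sparse} for $\rho=\rho_0$ and $\rho=\rho_1$. Pool neurons lie in their cores and $2\rho_0<\kappa/2$, so:
\begin{quote}
$(*)$ If $d(x,\nu)\le\rho_0$, then $x$ does not $\rho_0$-attract any pool neuron outside ensemble $\nu$.
\end{quote}
Let each pool neuron be \emph{served} by one highest-scoring template in $X$. Deleting $x$ loses at most $BM$ per neuron served and saves $Mc(x)$. By (D),
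\begin{equation}\label{serve}
\text{each }x\in X\text{ serves at least }c(x)/B\text{ neurons.}
\end{equation}
Call $\mu$ \emph{found} if some $x\in X$ has $d(x,\mu)\le\rho_1$, and \emph{missing} otherwise. Let $U$ be the number of pool neurons in missing ensembles. Let $Y$ be the set of $x\in X$ at distance more than $\rho_0$ from every found ensemble. We compare $U$ with the total cost of $Y$ in both directions.

\emph{Step 1.} A neuron of a found ensemble is $\rho_1$-attracted by the template serving it. Let $x\in Y$. If $x$ is within $\rho_0$ of a missing ensemble, it serves no such neuron, by $(*)$. Otherwise it serves at most $c(x)/(8B)$ of them, by Lemma \ref{l:sparse} with $\rho_0$. By (\ref{serve}), $x$ serves at least $c(x)/(2B)$ neurons of missing ensembles. Hence
\begin{equation}\label{step1}
\sum_{x\in Y}c(x)\le2BU.
\end{equation}

\emph{Step 2.} Let $\mu$ be missing. Consider its pool neurons that are not $\rho_2$-attracted by any template in $X$. Inserting $x_\mu$ raises the score of each by at least $\rho_2M/2$, and it lowers no score. By (B), their number is at most
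\[
\frac{2(c(x_\mu)+1)}{\rho_2}\le\frac{6Kn_\mu}{\rho_2L}\le \frac{G_\mu}2 .
\]
Thus at least $U/2$ neurons of missing ensembles are $\rho_2$-attracted by templates in $X$. By $(*)$, these templates belong to $Y$. Every template in $Y$ is at distance more than $\rho_1$ from all ensembles, found or missing. Lemma \ref{l:sparse} with $\rho_1$, followed by (\ref{step1}), gives
\[
\frac U2\le\sum_{x\in Y}\frac{c(x)}{8B}\le\frac U4 .
\]
Hence $U=0$. Since all $G_\mu>0$, every ensemble is found, and (\ref{step1}) gives $Y=\emptyset$.

Each template in $X$ is therefore within $\rho_0$ of an ensemble. Distinct ensembles are at distance at least $5\rho_0$. So this ensemble is unique, and two templates are linked exactly when they share it. Finally, the template serving neuron $i$ $\rho_1$-attracts it, so by $(*)$ it belongs to the group of $t_i$. \qed
\end{proof}

\subsection{Validation of the algorithm}

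For the generative model (\ref{gen}) we assume, for a fixed $\theta\in(0,1/4]$,
\begin{equation}\label{par}
p_\mu,\ \lambda_\mu(0),\ \lambda_\mu(1)\in[\theta,1-\theta],\qquad\lambda_\mu(1)-\lambda_\mu(0)\ge\theta .
\end{equation}
We first give the coverage of the basic proposal and of two faster variants for this model.

\begin{lemma}\label{l:prop}
Under (\ref{H}), w.h.p.\ the following hold.
\begin{enumerate}
\item[(a)] The basic proposal has coverage $(n_*/2)^r/(4L)$.
\item[(b)] Assume (\ref{gen}), (\ref{par}) and $M\ge384\,\theta^{-6}\log K$. Draw one pool neuron uniformly, and draw the $r$ seeds from the pool neurons whose empirical covariance with it is at least $\theta^3/4$. This rule has coverage $n_*/(8L)$.
\item[(c)] Assume (\ref{gen}). Draw uniformly a weight, two clipped multiples of $1/r$, and a binary pattern assigning one of them to each frame. This rule has coverage $2^{-M}/(2L(r+1)^2)$.
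\end{enumerate}
\end{lemma}

\begin{proof}
(a) With probability at least $1/(2L)$ we draw $w\in[n_\mu,2n_\mu)$. With probability $(G_\mu/K)^r\ge(n_*/2)^r$ all seeds belong to $\mu$. In that case their mean has expected $\ell_1$ distance at most $M/(2\sqrt r)$ from $\bar m_\mu$, so this distance is at most $M/\sqrt r$ with probability at least $1/2$. Clipping does not increase the distance to $m_\mu$. By (\ref{dist}) and Lemma \ref{l:pool},
\[
d(x,\mu)\le(2\log2)/M+(r^{-1/2}+L^{-3/2})/\kappa\le\rho_2/2 .
\]

(b) Here the probability includes $\bm\omega$, so the frames are i.i.d.\ given the labels. The covariance of two neurons is zero across ensembles and at least $\theta^3/2$ within one. By Hoeffding's bound, all time averages of $s_{ik}$ and $s_{ik}s_{jk}$ in the pool are within $\theta^3/16$ of their means, except with probability $4K^2e^{-\theta^6M/128}\le4/K$. On this event the seeds are drawn exactly from the ensemble of the first neuron. We conclude as in (a).

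(c) The rounded version of $(n_\mu,m_\mu)$ is one of the outcomes. \qed
\end{proof}

\begin{theorem}\label{th:alg}
Assume (\ref{H}), and use a proposal rule that w.h.p.\ has coverage $\pi$. Put $\xi=2/L+ML^{-3/2}/\kappa$. W.h.p., from any initial state, Algorithm \ref{alg} has the following properties.
\begin{enumerate}
\item[(i)] It finds the number $A$ and partitions the pool correctly.
\item[(ii)] Given the pool and the search, it mislabels each other neuron independently with probability at most $e^{2\xi}\Err$.
\item[(iii)] It uses $O(K^2(TM+K)+NAM)$ operations.
\item[(iv)] If (\ref{gen}) holds with $\lambda_\mu(1)-\lambda_\mu(0)\ge\kappa$ and $\log M\le L^3$, thresholding $\hat m_\mu$ at the midpoint of its range recovers every nonconstant sequence $(\omega_{k\mu})_{k\le M}$.
\end{enumerate}
Its probability of exact recovery is at least $(1-\Err)^N-o(1)$.
\end{theorem}

\begin{proof}
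After each round of deletions, (D) holds. Then (\ref{serve}) gives $\sum_{x\in X}c(x)\le BK$, so $|X|\le K$ and $-2BKM\le F(X)\le0$. Deletions increase $F$, and each insertion increases it by at least $M$. Hence there are at most $2BK$ insertions and $O(K)$ deletions.

Evaluating a proposal costs $O(KM)$. With stored scores, looking for a deletion costs $O(K^2)$. Grouping costs $O(K^2M)$, and the last line costs $O(NAM)$ once (i) holds. This gives (iii).

If (B) fails at the current state, there is a $\mu$ all of whose accurate templates would be accepted. Then $T$ rejections have probability at most $e^{-\pi T}\le e^{-L^2}$. There are at most $2BK+1$ rounds, so w.h.p.\ the final state is stable. Theorem \ref{th:land} gives (i).

Let $\hat f_\mu=\hat n_\mu W_{\hat m_\mu}$. By (i) and Lemma \ref{l:pool}, $|\log\hat f_\mu(y)-\log f_\mu(y)|\le\xi$ for all $\mu$ and $y$. Suppose that at $y$ the algorithm chooses $\nu$ and the oracle chooses $\mu\ne\nu$. Then $f_\mu\le e^{2\xi}f_\nu$ and $f_\nu\le f-f_\mu$, so
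\[
f-f_\nu\le(f-f_\mu)+(e^{2\xi}-1)f_\nu\le e^{2\xi}(f-f_\mu).
\]
Summing over $y$ gives (ii).

For (iv), Hoeffding's bound gives $|\hat m_{\mu k}-m_{\mu k}|\le\kappa/5$ for all $\mu,k$, except with probability $2NMe^{-\kappa^2L^4/25}+o(1)=o(1)$. The estimated midpoint is then within $\kappa/5$ of the true one, while each level is at least $\kappa/2$ away from the true one.

Finally, exact recovery has probability at least $(1-e^{2\xi}\Err)^N-o(1)$. If $M>L^{5/4}$, then $Ne^{2\xi}\Err\le Ne^{-\kappa M/2}=o(1)$. Otherwise $\xi=o(1)$, and
\[
(1-\Err)^N-(1-e^{2\xi}\Err)^N\le(e^{2\xi}-1)N\Err(1-\Err)^{N-1}\le e^{2\xi}-1=o(1).\quad\qed
\]
\end{proof}

With the basic proposal, the cost is $O(n_*^{-r-2}ML^{11}+NAM)$, which is polynomial in $N$ and $M$. With rule (b) it is $O(n_*^{-3}ML^{11}+NAM)$. If $n_*\ge N^{-1/(r+3)}$ or $n_*\ge N^{-1/4}$, respectively, the total is $O(NAM)$. This is the cost of comparing every neuron with every ensemble once.

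\subsection{Optimality for the generative model}

Under (\ref{gen}), $\Err$ is a random variable that depends on $\bm\omega$. The next theorem needs no separation assumption and holds for every recording length.

\begin{theorem}\label{th:opt}
Assume (\ref{gen}), (\ref{par}), $A\ge2$ and $n_\mu\ge n_*\ge N^{\theta-1}$. Take $\kappa=\theta^4/96$ and the basic proposal. Then Algorithm \ref{alg} achieves exact recovery with probability $\Ex(1-\Err)^N+o(1)$. No estimator exceeds this by more than $o(1)$, even if it is given $A$, $\bm\omega$, $\bm n$, $\bm p$ and $\bm\lambda$.
\end{theorem}

In particular, one may take $n_*=N^{\theta-1}$, so that the algorithm receives nothing about the instance except $\theta$.

\begin{proof}
\emph{Upper bound.} This part uses only $n_*\ge L^4/N$. Reveal also the labels of the first $N_0=\lceil L^2/n_*\rceil=o(N)$ neurons. Except with probability $Ne^{-L^2}$, these include every ensemble, and then a correct partition determines all labels. Given $\bm\omega$, the remaining labels can be guessed with probability at most $(1-\Err)^{N-N_0}$. Moreover,
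\[
(1-\Err)^{N-N_0}-(1-\Err)^N\le N_0\Err(1-\Err)^{N-N_0}\le N_0/(N-N_0)=o(1).
\]

\emph{Lower bound.} If $\Err>L/N$, then $(1-\Err)^N\le1/N$. By Theorem \ref{th:alg}, it suffices to show that w.h.p.\ either this happens or (\ref{H}) holds.

Suppose $M<48L/\theta^3$ and $\Err\le L/N$. Then $\kappa M\le\theta L/2$, so $\Err\le N^{\theta/2-1}\le n_*e^{-\kappa M}$. Also $\Err\ge\sum_y\min(f_1,f_2)\ge n_*\theta^M$, which forces $M\ge\kappa L$. Thus (\ref{H}) holds.

Suppose $M\ge48L/\theta^3$. We have
\begin{equation}\label{union}
\Err\le\sum_{\mu\ne\nu}\sum_y\sqrt{f_\mu(y)f_\nu(y)} .
\end{equation}
In each frame, $|m_{\mu k}-m_{\nu k}|\ge\theta/2$ with probability at least $\theta$. By (\ref{BC}), $\Ex\Err\le A(1-\theta^3/8)^M$. Using only $n_*\ge1/N$ and $\kappa\le\theta^3/16$, Markov's inequality gives
\begin{equation}\label{long}
\Pr(\Err>n_*e^{-\kappa M})\le N^2e^{-\theta^3M/16}\le1/N .\quad\qed
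\end{equation}
\end{proof}

We now turn to identical ensembles, as in the synthetic data of \cite{KT,KOT}. Fix $p\in(0,1)$ and $0<\lambda(0)<\lambda(1)<1$, common to all ensembles, and let $n_\mu=1/A$. Let $P$ and $V(\cdot|z)$ be the Bernoulli laws with means $p$ and $\lambda(z)$. Define
\begin{gather*}
Z=\sum_{y=0}^1\sqrt{V(y|0)V(y|1)},\qquad\alpha_u(y)=\sum_{z=0}^1P(z)V(y|z)^{1/(1+u)},\\
E_0(u)=-\log\sum_{y=0}^1\alpha_u(y)^{1+u},\qquad E_1(u)=-\log\big[1-2p(1-p)(1-Z^u)\big],
\end{gather*}
and
\begin{equation}\label{Cstar}
C_*(a)=\inf_{0<u\le1}\min\Big\{\frac{2a+u(1-a)}{E_1(u)},\ \frac{1+ua}{E_0(u)}\Big\}.
\end{equation}

\begin{theorem}\label{th:thr}
Let $2\le A\le N/L^4$ and $(\log A)/L\to a\in[0,1]$, and fix $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $M\ge(C_*(a)+\varepsilon)L$, then Algorithm \ref{alg} with $n_*=L^4/N$ and a sufficiently small constant $\kappa$ achieves exact recovery w.h.p.\ in polynomial time.
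\item[(ii)] If $M\le(C_*(a)-\varepsilon)L$, then every estimator fails w.h.p.
\end{enumerate}
\end{theorem}

Part (i) also holds for any larger $n_*\le1/A$. For the oracle, the sequences $\omega_\mu=(\omega_{k\mu})_{k\le M}$ form a random code, and (\ref{Cstar}) expresses the known error exponent of typical random codes \cite{BF,Mer,TCFG}. What is new is that the threshold is reached efficiently when the code is unknown. We include a proof that covers every growth rate of $A$.

\begin{proof}
(i) Gallager's bound \cite[Theorem 5.6.2]{Gal} states that $\Ex\Err\le A^ue^{-ME_0(u)}$ for $0\le u\le1$. Also, (\ref{union}) and the subadditivity of $x\mapsto x^u$ give
\[
\Ex(N\Err)^u\le(N/A)^uA^2e^{-ME_1(u)}.
\]
Choose $u$ so that one of the ratios in (\ref{Cstar}) is below $C_*(a)+\varepsilon/2$. Markov's inequality gives $\varepsilon'>0$ with $\Err\le N^{-1-\varepsilon'}$ w.h.p.

Take $\theta$ satisfying (\ref{par}) and $\kappa\le\min\{\varepsilon,\theta^4/96,\varepsilon'\theta^3/48\}$. If $M<48L/\theta^3$, then $N^{-1-\varepsilon'}\le n_*e^{-\kappa M}$. For larger $M$ use (\ref{long}). In both cases (\ref{H}) holds w.h.p., and Theorem \ref{th:alg} applies.

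(ii) Discarding frames cannot reduce $\Err$, so take $M=\lceil CL\rceil$ with $0<C<C_*(a)$. By the upper bound in Theorem \ref{th:opt}, it suffices to show that $N\Err\to\infty$ in probability. Changing $\bm\omega$ in one frame changes $\Err=\sum_y\min_\mu\sum_{\nu\ne\mu}f_\nu(y)$ by a bounded factor. By McDiarmid's inequality for $\log\Err$, it is therefore enough to find $\eta>0$ with
\[
\Pr(N\Err\ge e^{\eta M})\ge e^{-o(M)}.
\]
Put $R=a/C$. Then $A=e^{RM+o(M)}$, and for $0<u\le1$,
\begin{equation}\label{below}
E_1(u)<2R+u(1/C-R),\qquad E_0(u)<1/C+uR .
\end{equation}

We use the method of types \cite{CK}: $M$ i.i.d.\ samples from $Q'$ have empirical distribution $Q$ with probability $e^{-M\KL(Q\|Q')+O(\log M)}$. Target distributions are rounded to types in a way that preserves their symmetry in $z,z'$.

\emph{Counting pairs.} Take two disjoint sets of $A'=e^{R'M+o(M)}$ ensembles each. Let $S$ be a symmetric law on $\{0,1\}^2$ with $\KL(S\|P^2)<2R'$. Count the pairs $(\omega_\mu,\omega_\nu)$, one from each set, of joint type $S$. The mean count is exponentially large. Its variance divided by its squared mean is at most
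\[
1/\text{mean}+2/\big(A'\Pr(\omega_\mu\text{ has type }S_1)\big),
\]
where $S_1$ is the marginal of $S$. This tends to zero, because $\KL(S_1\|P)\le\KL(S\|P^2)/2<R'$. So w.h.p.\ the count is at least half its mean.

For $u\in[0,1]$ define
\begin{gather*}
S^u(z,z')=P(z)P(z')Z^{u|z-z'|}e^{E_1(u)},\\
\Delta_u=\KL(S^u\|P^2),\qquad b_u=S^u(z\ne z')\log(1/Z).
\end{gather*}
Then $E_1(u)=\Delta_u+ub_u$, and $\Delta_u$ increases continuously and strictly from $0$.

\emph{Case 1: $2R\le\Delta_1$.} Choose $u$ with $\Delta_u=2R$. If $u>0$, (\ref{below}) gives $b_u<1/C-R$. Decrease $u$ slightly, keeping this inequality. Then w.h.p.\ a pair of type $S^u$ exists. If $u=0$, then $a=0$ and $C<C_*(0)\le\lim_{u\to0}u/E_1(u)=1/b_0$, so the same inequality holds. The first two ensembles then have type $S^0$ with probability $e^{-o(M)}$.

For such a pair, consider the vectors $y$ whose type is $\sqrt{V(\cdot|0)V(\cdot|1)}/Z$ both on the frames with $(z,z')=(0,1)$ and on those with $(1,0)$. They have equal likelihood under the two ensembles, and total likelihood $e^{-Mb_u+o(M)}$. Hence $N\Err\ge e^{M(1/C-R-b_u)+o(M)}$, as required.

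\emph{Case 2: $2R>\Delta_1$.} Define the law
\[
Q^u(z,y)=P(z)V(y|z)^{1/(1+u)}\alpha_u(y)^ue^{E_0(u)}.
\]
Let $Q^u_Y$ be its $y$-marginal and $R_u=\KL(Q^u\|P\times Q^u_Y)>0$. Substitution gives $E_0(u)=\KL(Q^u\|PV)+uR_u$. Choose $(u,R')$ as follows.
\begin{itemize}
\item If $R\le R_1$, take $u=1$ and $R'=R$.
\item If $R_1<R<R_0$, take $u\in(0,1)$ with $R_u=R$, and $R'=R$.
\item Otherwise take $u=0$ and $R'=R_0\le R$.
\end{itemize}
Let $Q(z,z',y)=Q_Y^u(y)Q^u(z|y)Q^u(z'|y)$, and let $S$ be its $(z,z')$-marginal. If $u=1$, then $S=S^1$. Otherwise $\KL(S\|P^2)=2R_u-I_Q(z,z';y)$, where the mutual information $I_Q$ is positive. In all cases $\KL(S\|P^2)<2R'$.

Let $\Gamma$ be the set of vectors of type $Q^u_Y$. For $y\in\Gamma$, let $J_y$ count the pairs, one from each set of $A'$ ensembles, for which $(\omega_\mu,\omega_\nu,y)$ has type $Q$. Let $\varphi=e^{-MR_u+o(M)}$ be the probability that $(\omega_\mu,y)$ has type $Q^u$. Then $A'\varphi\le e^{o(M)}$ and $\Ex J_y=(A'\varphi)^2e^{o(M)}$. Also, $J_y$ is at most a product of two independent ${\rm Binomial}(A',\varphi)$ variables, so $\Ex J_y^2\le(A'\varphi)^2e^{o(M)}$.

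The sum $\sum_yJ_y$ is a fixed multiple of the number of pairs of type $S$, so w.h.p.\ it is at least half its mean. By Markov's inequality, w.h.p.\ $\sum_yJ_y^2$ is at most $M$ times its mean. The Cauchy--Schwarz inequality gives
\[
|\{y:J_y>0\}|\ge|\Gamma|(A'\varphi)^2e^{o(M)}.
\]
Each such $y$ has the same likelihood $\ell$ under two ensembles, so it contributes at least $\ell/A$ to $\Err$. The value $\ell$ depends only on the type, and $|\Gamma|\varphi\ell=e^{-M\KL(Q^u\|PV)+o(M)}$. Therefore
\[
M^{-1}\log(N\Err)\ge1/C-R+2R'-R_u-\KL(Q^u\|PV)-o(1).
\]
For the first two choices, the constant on the right equals $1/C+uR-E_0(u)$, which is positive by (\ref{below}). For the third it equals $(1-a)/C+R_0>0$. \qed
\end{proof}

The functions $E_0$ and $E_1$ are concave, with $E_0(1)=E_1(1)$, $E_0'(1)=R_1$ and $E_1'(u)=b_u$. Bounding them by their tangents gives
\[
C_*(0)=\frac{1}{2p(1-p)\log(1/Z)},\qquad C_*(a)=\frac{1+a}{E_1(1)}\ \ \text{ if }\ \frac{\Delta_1}{2}\le\frac{aE_1(1)}{1+a}\le R_1 .
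\]
For the values $p=0.1$, $\lambda(0)=0.01$, $\lambda(1)=0.6$ of \cite{KT}, these formulas give $C_*(0)\approx16.0$, and $C_*(a)\approx18.4(1+a)$ for $0.1\le a\le0.5$.

\subsection{Comparison with earlier algorithms}

By Theorem \ref{th:opt}, no choice of hyperparameters, initial state or running time makes the methods of \cite{DSM,KT,KOT} asymptotically more likely than Algorithm \ref{alg} to recover the ensembles. The same is true of exact maximization of their posterior.

The improvement over \cite{KT} is strict. At stage $\gamma$ of that method, each neuron is proposed to a single new ensemble with probability $q_\gamma/(q_\gamma+N-1)$, where $q_\gamma=q_0e^{-\gamma/\tau}$. For $q_0\ge1$, the expected number of ensembles ever created is thus at most
\[
\sum_{\gamma\ge0}\min\{1,2q_\gamma\}\le1+\tau\big(1+\log(2q_0)\big).
\]
Suppose that $\tau$ is fixed, $q_0\le N$, and the method starts from a bounded number of ensembles. By Markov's inequality, it then fails w.h.p.\ whenever $A/\log N\to\infty$, however long it runs. Algorithm \ref{alg} starts from no ensemble and reaches the threshold for $A$ up to $N/\log^4N$.

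Among general methods, the closest sharp guarantee is that of \cite{LG}. Its spectral step is analysed for a profile matrix of rank $A$ whose minimum Euclidean separation is much larger than $A$. For $M\asymp\log N$ this means $A=o(\sqrt{\log N})$. The semidefinite program of \cite{CY} reaches the sharp threshold for Gaussian mixtures with $A\le c\log N$. Theorem \ref{th:alg} has no rank condition. For $M=O(\log N)$ it allows $A$ to be exponential in $M$, and under (\ref{H}) it matches the oracle error of each instance to a factor $1+o(1)$.

Local optima of clustering objectives have also been studied. They are near the global optimum under stability assumptions \cite{CS}, but for $k$-means they can be spurious even for well-separated mixtures \cite{QZC}. In Theorem \ref{th:land}, separation is required only through the oracle error, and the conclusion is exact.

\section{Discussion and perspective}

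We have given a Monte Carlo algorithm for ensemble inference that succeeds from every initial state and is asymptotically optimal for exact recovery. The argument rests on two facts. A template far from all ensembles attracts too few neurons to pay its cost. A missing ensemble has too many neurons to be covered by such templates.

Several limitations remain. First, the constants are chosen for a short proof. The number $r$ of seeds and the required $N$ are very large, so we make no claim about performance on data of the size used in \cite{KT}. Second, when there are many ensembles and $M$ is near the threshold, the degree of the polynomial running time depends on the parameters. Rule (c) makes it explicit through the factor $2^M$, but we do not know whether a degree independent of the parameters is possible. Third, the algorithm maximizes (\ref{F}) and does not sample the posterior, so it gives no measure of uncertainty below the threshold.

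Finally, real recordings are often continuous \cite{KT2}. Our proof uses mainly concentration of product measures and a bound on the overlap of two profiles. Both have Gaussian analogues, which makes continuous activity a natural next case.

\end{document}
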